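\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GammaL}{\mathrm{\Gamma L}}
\newcommand{\Irred}{\mathrm{I}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
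\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Irredundant bases for transitive actions of groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the length of an irredundant base in every transitive action of a finite simple group of Lie type, and more generally of a finite linear group. The bound is polynomial in the rank and linear in the number of chief factors of the point stabilizer $H$ that lie in $O_p(H)$, where $p$ is the characteristic. This removes primitivity from a theorem of Gill and Liebeck, and examples show that the linear term is best possible up to a logarithm. The main tool is a description of the Sylow $p$-subgroups of an arbitrary finite linear group by equations of small degree in a few Frobenius twists of the matrix entries.
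\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Suppose that a group $G$ acts on a set $\Omega$. A sequence $\omega_1,\dots,\omega_m$ of points is \emph{irredundant} if
\[
G>G_{\omega_1}>G_{\omega_1,\omega_2}>\dots>G_{\omega_1,\dots,\omega_m},
\]
and $\Irred(G,\Omega)$ denotes the greatest length of such a sequence. For a finite permutation group this is the size of a longest irredundant base.

Gill and Liebeck \cite{GL} proved that $\Irred(G,\Omega)\le 174r^8$ when $G$ is a simple group of Lie type of rank $r$ and the action is primitive. They also showed that no function of $r$ will serve for transitive actions: on the cosets of a subgroup of order $2^{f-1}$, the group $\SL_2(2^f)$ has an irredundant base of size $f$. Our main result is that a single invariant of the point stabilizer accounts for this failure. For a finite group $H$ and a prime $p$, put
\[
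t_p(H)=\text{the number of factors of a chief series of $H$ through $O_p(H)$ that lie in $O_p(H)$.}
\]
Throughout, rank means untwisted rank, and $C$ denotes an absolute constant, as do the constants implied by $O(\cdot)$.

\begin{thm}\label{t:main}
Let $G$ be a finite simple group of Lie type of rank $r$ in characteristic $p$, acting transitively on $\Omega$ with point stabilizer $H$, and let $t=t_p(H)$. Then
\[
\Irred(G,\Omega)\le C\,r^2(r^2+t)(1+\log_p r).
\]
\end{thm}

Example~\ref{e:t} gives actions with $\Irred(G,\Omega)\ge (t-1)r^2/4$, for all $p$, all $t\geq2$ and all even $r\ge4$. So for $t\ge r^2$ the theorem is sharp up to the last factor, which is at most $2$ when $p\ge r$.

We can also determine the worst case over all transitive actions of a given group.

\begin{thm}\label{t:max}
Let $G$ be a finite simple group of Lie type of rank $r$ in characteristic $p$. Every transitive action of $G$ satisfies
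\[
\Irred(G,\Omega)\le \log_p|G|_p+Cr^3.
\]
If $G$ is an untwisted group over $\bF_{p^f}$ with $N$ positive roots, then the maximum of $\Irred(G,\Omega)$ over all transitive actions is $fN+O(r^3)$.
\end{thm}

Thus over prime fields no hypothesis on the stabilizer is needed: $\Irred(G,\Omega)=O(r^3)$, independently of $p$. In contrast, the length of a longest subgroup chain is already unbounded for $\PSL_2(p)$.

Theorem~\ref{t:main} extends to almost simple groups. As in \cite{GL}, let $\pi(f)$ count the prime factors of $f$ with multiplicity.

\begin{cor}\label{c:as}
Let $G$ be almost simple, with socle $S$ of Lie type of rank $r$ over $\bF_{p^f}$. Let $G$ act faithfully and transitively on $\Omega$, and put $t=t_p(S_\omega)$ for $\omega\in\Omega$. Then
\[
\Irred(G,\Omega)\le C\,r^2(r^2+t)(1+\log_p r)+\pi(f).
\]
If $O_p(S_\omega)=1$, or if $G$ is primitive, then $\Irred(G,\Omega)\le Cr^4(1+\log_pr)+\pi(f)$.
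\end{cor}

The size of a minimal base and the height are at most $\Irred(G,\Omega)$, and the relational complexity is at most $\Irred(G,\Omega)+1$ (see \cite{GLoS}). So the upper bounds above apply to these statistics as well.

All of these bounds come from one theorem about arbitrary finite linear groups. Let $k=\ov{\bF}_p$, let $\Phi$ be the infinite cyclic group of maps $x\mapsto x^{p^a}$ $(a\in\mathbb Z)$ on $k$, and let $\GammaL_n(k)=\GL_n(k)\rtimes\Phi$. We assume that $n\ge2$.

\begin{thm}\label{t:lin}
Let $H$ be a finite subgroup of $\GL_n(k)$, let $t=t_p(H)$, and consider a chain
\begin{equation}\label{e:chain}
H=K_0>K_1>\dots>K_m,\qquad K_j=K_{j-1}\cap H^{g_j},\quad g_j\in\GammaL_n(k).
\end{equation}
\begin{itemize}
\item[(i)] At most $Cn^2(n^2+t)(1+\log_pn)$ of the indices $|K_{j-1}:K_j|$ are divisible by $p$.
\item[(ii)] At most $Cn^3$ of these indices are prime to $p$.
\end{itemize}
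\end{thm}

A finite subgroup of $\GL_n$ over any field of characteristic $p$ embeds in $\GL_n(k)$, so this covers every transitive action of every such group. Reduction modulo $p$ gives a statement in characteristic zero with no condition on the stabilizer.

\begin{cor}\label{c:zero}
If $G\le\GL_n(\mathbb C)$ and $H$ is a Zariski closed subgroup of $G$, then $\Irred(G,G/H)\le Cn^3$.
\end{cor}

This applies, for instance, to all homogeneous spaces of compact subgroups of $\GL_n(\mathbb C)$.

Our main tool takes the place of the description of maximal subgroups in \cite[Theorem~4]{GL}. For a finite set $\Sigma\subset\Phi$, call a subset of $\GL_n(k)$ \emph{$(\Sigma,D)$-closed} if it is the common zero set of polynomials of degree at most $D$ in the twisted matrix entries $x_{ab}^{\sigma}$, $\sigma\in\Sigma$. For example $\GL_n(q)$ is $(\Sigma,1)$-closed, where $\Sigma$ consists of the identity and $x\mapsto x^q$.

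\begin{thm}\label{t:eq}
Let $H$ be a finite subgroup of $\GL_n(k)$ with Sylow $p$-subgroup $P$. Then $P$ is $(\Sigma,16n^3)$-closed for some set $\Sigma$ with $|\Sigma|\le 2t_p(H)+Cn^2$.
\end{thm}

\subsection{Context for the results, and what remains open}
Polynomial bounds in the rank were first obtained for primitive actions in \cite{GL}, following work of Kelsey and Roney-Dougal \cite{KRD} on bounds in terms of the degree. Harper \cite{Harper} proved the conjecture of \cite{GL} on the height of primitive almost simple groups, and soluble groups are studied in \cite{BVR}. The proof in \cite{GL} applies B\'ezout's theorem to an algebraic group attached to a maximal subgroup, and the idea of using B\'ezout's theorem is taken from there. A general subgroup comes with no such algebraic group, and Theorem~\ref{t:eq} supplies a substitute. We use no lists of maximal subgroups. The classification of finite simple groups enters only through Lemma~\ref{l:struct}.

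Theorem~\ref{t:eq} is in the tradition of Nori's theorem \cite{Nori} and of the definability results in \cite{HP}, which concern prime fields of large characteristic, and those in \cite{LMT}, which concern maximal subgroups. The theorem of Larsen and Pink \cite{LP} holds over all fields, but gives no equations for the normal $p$-subgroup. Theorem~\ref{t:eq} has no restriction on the characteristic or on the field of definition. A relative of Corollary~\ref{c:zero} is the theorem of Domokos and Szab\'o \cite{DS} that algebraic groups in characteristic zero have finite Helly dimension.

Corollary~\ref{c:as} lowers the exponent $8$ of \cite{GL} to $4$, apart from a logarithm. We do not prove the quadratic bound for primitive actions that is suggested in \cite{GL}. Nor do we know the right exponent in Theorem~\ref{t:main} when $t$ is small, or the right error term in Theorem~\ref{t:max}.

\subsection{Proofs and the structure of the paper}
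The facts we need about degrees and about finite linear groups are in \S\ref{s:prelim}. Theorem~\ref{t:eq} is proved in \S\ref{s:eq}. In small characteristic one cannot linearize a $p$-group by taking logarithms. Instead we filter its algebra of functions by degree, and bound the generators of the associated graded Hopf algebra in terms of the composition factors of the group. Graded Hopf algebras of this kind are familiar from the work of Jennings and Quillen on group algebras (see \cite{Quillen}).

Theorem~\ref{t:lin} is proved in \S\ref{s:lin}. Part (i) follows from Theorem~\ref{t:eq}, while part (ii) is reduced to counting chains of lattices spanned by permutation matrices. The remaining results are deduced in \S\ref{s:ded}, and \S\ref{s:ex} contains the examples.

\section{Degrees and finite linear groups}\label{s:prelim}

\subsection{Chains of closed subgroups}
The $(\Sigma,D)$-closed sets are stable under intersection and under conjugation by $\GammaL_n(k)$.

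\begin{lem}\label{l:bezout}
Let $\Sigma\neq\emptyset$ and $D\ge2$. A strictly decreasing chain of $(\Sigma,D)$-closed finite $p$-subgroups of $\GL_n(k)$ has at most $n^2|\Sigma|(1+\log_pD)$ steps.
\end{lem}

\begin{proof}
We may assume that the chain $P_0>P_1>\cdots$ lies in the upper unitriangular group $Q$. Embed $Q$ in $Q^\Sigma$ by $x\mapsto(x^\sigma)_{\sigma\in\Sigma}$. The group $Q^\Sigma$ is an affine space of dimension $d\le n^2|\Sigma|$, and translations act on it by affine maps. Let $I_j$ be the space of polynomials of degree at most $D$ on $Q^\Sigma$ that vanish on $P_j$, and let $\bP_j$ be its zero set. Since $I_j$ is stable under left translation by $P_j$, the set $\bP_j$ is the stabilizer of $I_j$ under right translation. So $\bP_j$ is a closed subgroup. The hypothesis gives $\bP_0>\bP_1>\cdots$.

For a closed set $X$ put $\beta(X)=\sum\deg(Y)D^{\dim Y}$, the sum being over the irreducible components $Y$ of $X$. By B\'ezout's inequality \cite[Theorem~1]{Heintz}, intersecting $X$ with a hypersurface of degree at most $D$ does not increase $\beta$; this is the argument of \cite{HS}. Hence $D^d\ge\beta(\bP_0)\ge\beta(\bP_1)\ge\dots\ge1$. The dimension drops at most $d$ times. At any other step $|\bP_{j-1}:\bP_j|$ is a non-trivial power of $p$, and $\beta$ is divided by this index. There are at most $d\log_pD$ such steps.
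\end{proof}

\subsection{Completely reducible groups}
By a \emph{Lie component} of a finite group we mean a component $L$ such that $L/Z(L)$ is of Lie type in characteristic $p$ and has order greater than a suitable absolute constant. The constant is chosen so that $L$ is a central quotient of $\bG^F$, where $\bG$ is a simple simply connected algebraic group and $F$ is a Steinberg endomorphism. Standard facts about these groups may be found in \cite{GLS,KL,MT}.

Fix a sufficiently large absolute constant $c\geq 7$, and put
\[
\Pi=\{\ell \text{ prime}:\ \ell\ne p,\ \ell>cn\}.
\]
Every finite $\Pi$-subgroup of $\GL_n(k)$ is abelian, since the degrees of its irreducible constituents divide its order.

\begin{lem}\label{l:struct}
Let $X$ be a finite completely reducible subgroup of $\GL_n(k)$. Let $E$ be the product of its Lie components, and let $A=O_\Pi(X)$.
\begin{itemize}
\item[(i)] There are a simply connected semisimple group $\bG$ of rank at most $n$, a Steinberg endomorphism $F$, and a rational representation $\rho:\bG\to\GL_n(k)$ with central kernel, such that $\rho(\bG^F)=E$ and $\rho(\bG)$ centralizes $A$. No prime in $\Pi$ divides the order of the centre or of the Weyl group of $\bG$.
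\item[(ii)] $\log_p|X:E|_p=O(n^2)$.
\item[(iii)] No prime in $\Pi$ divides $|X:AE|$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take one simple factor of $\bG$ for each Lie component. The abelian normal subgroup $A$ centralizes $E$. By Clifford's theorem each eigenspace of $A$ is a direct sum of irreducible $k\bG^F$-modules, and each of these extends to $\bG$ by Steinberg's restriction theorem \cite{St}. This defines $\rho$. Its kernel contains no simple factor, so it is central and $\bG$ has rank at most $n$. The last assertion follows.

(ii) The theorem of Collins \cite[Theorem~A]{Collins} says that if $n\ge71$ and $O_p(X)=1$, then the product of a suitable abelian normal subgroup and the components of Lie type in characteristic $p$ has index at most $(n+2)!$ in $X$. For smaller $n$ we embed $X$ in $\GL_{71}(k)$. There are at most $n$ components, and those of this type that lie outside $E$ have bounded order.

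(iii) Let $\ell\in\Pi$ and let $x\in X$ be an $\ell$-element. As $\ell>n$, it normalizes each component $L$.

If $L$ is not a Lie component, then every prime divisor of $|\Aut L|$ is $O(n)$. Indeed, an alternating group that occurs has degree $O(n)$. For a group of rank $r_0$ over $\bF_s$ in characteristic other than $p$, these primes are $O(s^{r_0})$ by the order formulae, and $s^{r_0}=O(n)$ by the Landazuri--Seitz bounds \cite{LS}. (For Suzuki and Ree groups take $s$ to be the square root of the field size.) Only finitely many other groups arise. So $x$ centralizes $L$.

Suppose that $L$ is a Lie component on which $x$ induces a non-inner automorphism. As $\ell$ is prime to the orders of the groups of outer diagonal and of graph automorphisms, some power of $x$ permutes the irreducible $kL$-modules in the same way as a field automorphism of order $\ell$. Also $x$ fixes the isomorphism type of each constituent of $k^n|_L$, as there are at most $n$ types. By Steinberg's tensor product theorem a non-trivial constituent then has dimension at least $2^\ell>n$, a contradiction.

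Thus $x\in EY$, where $Y$ is the centralizer in $X$ of all the components. Let $y$ be an $\ell$-element of $Y$. Then $\Fit(X)\langle y\rangle$ is a soluble $p'$-group, so it has a faithful complex representation of degree $n<\ell-1$. By It\^o's theorem \cite[Chapter~14]{Isaacs} it has a normal abelian Sylow $\ell$-subgroup. So $y$ centralizes $\Fit(X)$, and hence $F^*(X)$. Therefore $y\in\Fit(X)$, and so $y\in A$.
\end{proof}

If a group $\Gamma$ acts on a finite $p$-group $X$, then the $\Gamma$-composition factors of $X$ are irreducible $\bF_p\Gamma$-modules. For such a module $Y$, the $k\Gamma$-module $\Hom(Y,k)$ of additive maps is the direct sum of the distinct Galois conjugates of one irreducible module. For an idempotent $e\in k\Gamma$ put
\[
\nu_e(X)=\sum_Y\dim e\Hom(Y,k),
\]
where $Y$ runs through the $\Gamma$-composition factors of $X$. If $T$ is an abelian $p'$-group and $\mu$ is a character of $T$, we write $\varepsilon_\mu\in kT$ for the corresponding idempotent.

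\begin{lem}\label{l:torus}
Let $H\le\GL_n(k)$ be finite, with Sylow $p$-subgroup $P$, and put $U_1=O_p(H)$. There is an abelian $p'$-subgroup $T$ of $H$ such that $U_2=O_p(\langle P,T\rangle)$ has the following properties.
\begin{itemize}
\item[(i)] $U_1\le U_2\le P$ and $\log_p|P:U_2|=O(n^2)$.
\item[(ii)] $U_2/U_1$ has $O(n^2)$ $T$-composition factors.
\item[(iii)] $\sum_{\mu\in\Lambda}\nu_{\varepsilon_\mu}(U_2/U_1)=O(n^2)$ for any set $\Lambda$ of at most $n^2$ characters of $T$.
\end{itemize}
\end{lem}

\begin{proof}
The group $H/U_1$ acts faithfully on the sum of the composition factors of $k^n$, so Lemma~\ref{l:struct} applies to it. Let $E_1$ be the product of those Lie components whose field has size greater than a large absolute constant. Let $P^\circ/U_1=(P/U_1)\cap E_1$. The ranks of the Lie components add up to at most $n$, so $\log_p|P:P^\circ|=O(n^2)$. Take a Cartan subgroup of $E_1$ normalizing $P^\circ/U_1$, and lift it to a $p'$-subgroup $T$ of $H$. Then $P^\circ\le U_2\le P$, which proves (i). It now suffices to show that $P^\circ/U_1$ has $O(n^2)$ $T$-composition factors, and that each isomorphism type occurs $O(1)$ times.

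Consider one component $L$ of $E_1$, defined over $\bF_q$. Each root subgroup of its $BN$-pair has at most three layers. Each layer is the additive group of a field, on which the Cartan subgroup of $L$ acts through a subgroup of index at most $3$ in the multiplicative group. As $q$ is large, the layers are non-trivial irreducible modules, and they are the composition factors in question. There are $O(n^2)$ of them in all. Layers from different components have different kernels, and a component of rank at most $8$ has $O(1)$ layers.

Finally let $L$ be classical, and let $\alpha,\beta$ be non-proportional roots of a maximal $\bF_q$-split torus. The cocharacter $y=2\alpha^\vee-\langle\beta,\alpha^\vee\rangle\beta^\vee$ satisfies $\langle\beta,y\rangle=0$ and $1\le\langle\alpha,y\rangle\le4$. If $\zeta$ generates $\bF_q^\times$, then $y(\zeta)$ centralizes the layers belonging to $\beta$ but none of those belonging to $\alpha$. So these are not isomorphic.
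\end{proof}

\section{Proof of Theorem~\ref{t:eq}}\label{s:eq}

\subsection{Equations and their symbols}
Fix a flag in $k^n$ and a basis adapted to it, and let $Q$ be the group of block upper unitriangular matrices. The \emph{positions} of $Q$ are the pairs $(a,b)$ for which the block of $a$ precedes that of $b$. A \emph{weighting} is a function $d(a,b)=\delta(b)-\delta(a)$, where the integer $\delta(a)$ depends only on the block of $a$ and increases strictly with it. Numbering the blocks consecutively gives the \emph{level} weighting $\lev$, which takes values less than $n$.

Let $R$ be the polynomial ring over $k$ in variables $X_{ab,\sigma}$, where $(a,b)$ is a position and $\sigma\in\Phi$. Give $X_{ab,\sigma}$ degree $d(a,b)$, and regard it as the function $x\mapsto x_{ab}^\sigma$ on $Q$. Let $R_\Sigma$ be the subring in which only twists $\sigma\in\Sigma$ occur. We use the words \emph{linear} and \emph{non-linear} in their ordinary, unweighted, sense. An \emph{equation} of a subgroup of $Q$ is an element of $R$ that vanishes on it.

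For $\tau\in\Phi$ the \emph{twist} $f^\tau$ of $f\in R$ is obtained by applying $\tau$ to the coefficients and replacing $X_{ab,\sigma}$ by $X_{ab,\sigma\tau}$. Thus $f^\tau(x)=f(x)^\tau$. A finite group $\Gamma\le\GL_n(k)$ stabilizing the flag acts on $Q$ by conjugation, and hence on $R$ by linear substitutions. This action preserves each $R_\Sigma$, does not increase degrees, and satisfies $(uf)^\tau=u^\tau f^\tau$ for $u\in k\Gamma$.

Let $Q_w$ consist of the $x\in Q$ with $x_{ab}=0$ at all positions of degree less than $w$. Then $M_w=Q_w/Q_{w+1}$ is a vector space over $k$. For a finite subgroup $X\le Q$ let $\gr_wX$ be the image of $X\cap Q_w$ in $M_w$. Put $M=\bigoplus M_w$ and $\gr X=\bigoplus\gr_wX$.

Let $\cE_w=\bigoplus_{\sigma}(M_w^*)^\sigma$ be the span of the variables of degree $w$, viewed as functions on $M_w$ and with the resulting action of $\Gamma$, and let $\cE=\bigoplus\cE_w$. Every additive function on a finite field is a linearized polynomial. Hence
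\begin{equation}\label{e:onto}
\text{restriction } \cE_w\to\Hom(W,k)\text{ is onto, for every finite subgroup $W$ of $M_w$.}
\end{equation}

If $f\in R$ has degree at most $w$ and no constant term, its \emph{symbol} in degree $w$ is the degree $w$ component of its linear part. This is an element of $\cE_w$, it depends $\Gamma$-equivariantly on $f$, and it gives the values of $f$ on $Q_w$. If $e\in k\Gamma$ is an idempotent, then each element of $e(M_w^*)^\sigma$ is the symbol of a linear form in $eR_{\{\sigma\}}$.

\subsection{Lifting equations}
Let $\Gamma$ act on a finite $p$-group $X$, and let $k^X$ be the Hopf algebra of functions on $X$, with coproduct $\Delta$. Call an exhaustive increasing filtration $(\cA_w)_{w\geq0}$ of $k^X$ \emph{good} if it is $\Gamma$-stable and
\[
\cA_0=k,\qquad \cA_u\cA_v\subseteq\cA_{u+v},\qquad \Delta\cA_w\subseteq\sum_{u+v=w}\cA_u\otimes\cA_v.
\]
Then $B(X)=\gr k^X$ is a connected graded commutative Hopf algebra of dimension $|X|$. (No signs are involved; one may double all degrees.) Let $B(X)^+$ be its part of positive degree, and put $\Ind(X)=B(X)^+/(B(X)^+)^2$.

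If $Z$ is a $\Gamma$-invariant normal subgroup, then the subalgebra $k^{X/Z}$ and the quotient $k^Z$ inherit good filtrations. So we have Hopf algebra maps $B(X/Z)\hookrightarrow B(X)\twoheadrightarrow B(Z)$.

\begin{lem}\label{l:hopf}
\begin{itemize}
\item[(i)] The kernel of $B(X)\to B(Z)$ is generated as an ideal by $B(X/Z)^+$.
\item[(ii)] For every idempotent $e\in k\Gamma$ we have $\dim e\Ind(X)\le\nu_e(X)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The ideal generated by $B(X/Z)^+$ lies in the kernel. A connected graded Hopf algebra is free over any graded Hopf subalgebra \cite[Theorem~4.4]{MM}, so this ideal has codimension $|X|/|X/Z|=|Z|$. It is therefore the whole kernel.

(ii) By (i) there is an exact sequence $\Ind(X/Z)\to\Ind(X)\to\Ind(Z)\to0$. So by induction we may assume that $X$ is elementary abelian, of order $p^m$ say. The elements of $\Hom(X,k)$ are primitive in $k^X$. Hence $\mathfrak a=\gr\Hom(X,k)$ is an $m$-dimensional submodule of $B(X)^+$ consisting of primitive elements, and $\dim e\mathfrak a=\nu_e(X)$.

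The $p^m$ monomials in a basis of $\mathfrak a$ with all exponents less than $p$ are linearly independent. Indeed, the corresponding formal monomials span a connected coalgebra whose primitive elements form a copy of $\mathfrak a$, and a map of connected coalgebras that is injective on primitive elements is injective \cite[\S5.3]{Mont}. So $\mathfrak a$ generates $B(X)$, and it maps onto $\Ind(X)$.
\end{proof}

The next lemma turns equations of a normal subgroup into equations of the whole group, without raising the degree.

\begin{lem}\label{l:lift}
Let $Z\trianglelefteq X$ be finite subgroups of $Q$ normalized by $\Gamma$. Let $e\in k\Gamma$ be an idempotent and let $\emptyset\ne\Sigma\subset\Phi$. Suppose that $y_1,\dots,y_m\in eR_\Sigma$ are linear forms vanishing on $Z$, of degrees $d_1,\dots,d_m$, whose symbols restrict to a basis of $e\Hom(\gr X/\gr Z,k)$.

If $f\in eR_\Sigma$ is an equation of $Z$ of degree at most $D$, then $X$ has an equation in $eR_\Sigma$, of degree at most $D$, whose linear part differs from that of $f$ by a linear combination of the $y_i$ with $d_i\le D$.
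\end{lem}

\begin{proof}
Let $\cA_w\subseteq k^X$ be the image of the polynomials in $R_\Sigma$ of degree at most $w$. The variables separate points and matrix multiplication is homogeneous for the weighting, so this is a good filtration. Let $\cA_w^+$ consist of the functions in $\cA_w$ that vanish at $1$. Let $J$ be the ideal of functions vanishing on $Z$, and put $J_w=J\cap\cA_w$.

The kernel of $B(X)\to B(Z)$ is $\gr J$. By Lemma~\ref{l:hopf}(i) the module $\ov J=\gr J/(B(X)^+\gr J)$ is a quotient of $\Ind(X/Z)$. Hence Lemma~\ref{l:hopf}(ii) gives
\[
\dim e\ov J\le\nu_e(X/Z)=\dim e\Hom(\gr X/\gr Z,k)=m.
\]
Restriction to $X\cap Q_w$ defines a map $J_w\to\Hom(\gr_wX/\gr_wZ,k)$. It kills both $J_{w-1}$ and the $\Gamma$-submodule $N_w=\sum_{u+v\le w}\cA^+_uJ_v$. So the images of the $y_i$ in $e\ov J$ are independent, and therefore form a basis. This means that
\[
eJ_w=\langle y_i:d_i=w\rangle+eN_w+eJ_{w-1}\qquad(w\ge1).
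\]
By induction, the restriction of $f$ to $X$ is $\sum_{d_i\le D}c_iy_i+h$ with $c_i\in k$ and $h\in eN_D$. The function $h$ is represented by a polynomial $\tilde h\in eR_\Sigma$ of degree at most $D$ with no constant or linear term. The required equation is $f-\sum c_iy_i-\tilde h$.
\end{proof}

\subsection{Subgroups with few composition factors}

\begin{prop}\label{p:few}
Give $Q$ the level weighting. Let $U$ be a finite subgroup of $Q$ that is normalized by $\Gamma$ and has $t$ $\Gamma$-composition factors. Let $T$ be an abelian $p'$-subgroup of $\Gamma$. Then there are a set $\Sigma\subset\Phi$ with $|\Sigma|\le2t+n^2$ and a set $\Lambda$ of at most $n^2$ characters of $T$ with the following property.

If $x\in Q_w$ and the image of $x$ in $M_w$ is not in $\gr_wU$, then $U$ has an equation $f$ of degree at most $w$ such that $f(x)\ne0$ and $f\in\varepsilon_\mu R_\Sigma$ for some $\mu\in\Lambda$.
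\end{prop}

\begin{proof}
Put $W=\gr U$ and let $\cN\subseteq\cE$ be the annihilator of $W$. By \eqref{e:onto} we have $\cE/\cN\cong\Hom(W,k)$, and $W$ is the common zero set of $\cN$.

For an irreducible $k\Gamma$-module $\lambda$, let $\varphi_\lambda$ generate the stabilizer in $\Phi$ of its isomorphism class. Then $\lambda$ is realized over the fixed field of $\varphi_\lambda$. So there is an idempotent $e_\lambda\in k\Gamma$, fixed by $\varphi_\lambda$, which has rank one on $\lambda$ and kills the other irreducible modules.

Let $\mathcal L$ contain one module from each Galois orbit that meets the composition factors of $M^*$. For $\lambda\in\mathcal L$ let $m_\lambda=\dim e_\lambda\Hom(W,k)$, and let $n_\lambda$ be the number of composition factors of $M^*$ that are Galois conjugate to $\lambda$. Then
\[
\sum_{\lambda\in\mathcal L}m_\lambda=t,\qquad \sum_{\lambda\in\mathcal L}n_\lambda\dim\lambda=\dim M\le n^2.
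\]

Fix $\lambda\in\mathcal L$, and write $e=e_\lambda$ and $\varphi=\varphi_\lambda$. We choose two lists of linear forms in $eR$, each form involving only one twist. The first consists of $m_\lambda$ forms $y_i$ whose symbols restrict to a basis of $e\Hom(W,k)$. The second consists of $n_\lambda$ forms $z_j$ whose symbols form a basis of $\bigoplus_\sigma e(M^*)^\sigma$, where $\sigma$ runs through coset representatives for $\langle\varphi\rangle$ in $\Phi$. Let $\Sigma$ be the set of twists that occur in the $y_i$, the $y_i^\varphi$ and the $z_j$, for all $\lambda\in\mathcal L$. Then $|\Sigma|\le2t+n^2$.

Let $z$ be one of the $y_i^\varphi$ or $z_j$. Apply Lemma~\ref{l:lift} to $z$, with $Z=1$ and $X=U$. We obtain an equation $f_z\in eR_\Sigma$ of $U$, of degree at most $\deg z$, whose linear part is $z$ minus a combination of the $y_i$. Let $\psi_z\in e\cN$ be its symbol in degree $\deg z$.

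\medskip\noindent\textbf{Claim 1.} \emph{The twists of the $\psi_z$ by $\langle\varphi\rangle$ span $e\cN$.}

Let $\cN'$ be their span, and let $Y\subseteq e\cE/\cN'$ be spanned by the symbols of the $y_i$. Then $Y$ contains $Y^\varphi$ and the symbols of the $z_j$. Since $\varphi$ acts as a semilinear bijection and $Y$ has finite dimension, $Y^\varphi=Y$. The $\langle\varphi\rangle$-twists of the symbols of the $z_j$ span $e\cE$, so $Y=e\cE/\cN'$. Thus $\dim e\cE/\cN'\le m_\lambda=\dim e\cE/e\cN$, which proves the claim.

\medskip
Let $\Lambda$ be the set of characters of $T$ that occur in the members of $\mathcal L$, so that $|\Lambda|\le n^2$. Each $\varepsilon_\mu\gamma f_z$, with $\mu\in\Lambda$ and $\gamma\in\Gamma$, is an equation of $U$ in $\varepsilon_\mu R_\Sigma$, with symbol $\varepsilon_\mu\gamma\psi_z$.

\medskip\noindent\textbf{Claim 2.} \emph{The twists by $\Phi$ of the symbols $\varepsilon_\mu\gamma\psi_z$, for all choices of $\lambda,z,\mu,\gamma$, span $\cN$.}

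Let $\cN''$ be their span. For any irreducible $\lambda$, let $\eta_\lambda$ be the sum of the $\varepsilon_\mu$ over the distinct characters $\mu$ of $T$ that occur in $\lambda$. It is fixed by $\varphi_\lambda$ and acts as the identity on $\lambda$. By Claim~1, if $\lambda\in\mathcal L$ then
\[
(\eta_\lambda\,k\Gamma\,e_\lambda\,k\Gamma)^\sigma\,\cN\subseteq\cN''\qquad\text{for all }\sigma\in\Phi.
\]
The same holds if $\lambda$ is not conjugate to a member of $\mathcal L$, because then $e_\lambda\cN=0$. Modulo the radical of $k\Gamma$, the right ideal $(\eta_\lambda\,k\Gamma\,e_\lambda\,k\Gamma)^\sigma$ is the simple factor belonging to $\lambda^\sigma$. So these right ideals add up to $k\Gamma$, and the claim follows.

\medskip
Now let $x$ be as in the statement. Some element of $\cN\cap\cE_w$ is non-zero on the image of $x$. By Claim~2, so is some symbol $\varepsilon_\mu\gamma\psi_z$ with $\deg z=w$. Take $f=\varepsilon_\mu\gamma f_z$.
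\end{proof}

\subsection{Completion of the proof}
Let $T$, $U_1$ and $U_2$ be as in Lemma~\ref{l:torus}, and put $U_3=P$. Take a composition series $\cF_1$ of $k^n$ for $H$. Refine it to a composition series $\cF_2$ for $\langle P,T\rangle$, and refine that to a complete flag $\cF_3$ fixed by $P$. By Maschke's theorem there is a basis adapted to $\cF_3$ in which $T$ is block diagonal with respect to $\cF_2$.

Let $Q^i$ be the block unitriangular group of $\cF_i$, with level function $\lev_i$, and put $Q^0=1$. Then $Q^1\le Q^2\le Q^3$ and $P\cap Q^i=U_i$. A position, or a variable at that position, has \emph{type} $i$ if it is a position of $Q^i$ but not of $Q^{i-1}$. Replacing the entries of type less than $i$ by zero gives an endomorphism $\theta_i$ of $Q^i$ with kernel $Q^{i-1}$.

Extend $\lev_i$ by zero to positions of type greater than $i$, and define weightings $d_i$ on $Q^i$ by
\[
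d_1=\lev_1,\qquad d_2=3n\,d_1+\lev_2,\qquad d_3=3n\,d_2+\lev_3.
\]
At positions of type $i$ we have $d_i=\lev_i<n$. At every position of $Q^i$, for $i=1,2$, we have
\begin{equation}\label{e:wt}
3n\,d_i\le d_{i+1}\le4n\,d_i.
\end{equation}

\medskip\noindent\emph{Step 1: equations for the three layers.}
Apply Proposition~\ref{p:few} to the subgroup $\theta_i(U_i)$ of $Q^i$, with $\Gamma=H$, $T$, $1$ for $i=1,2,3$ respectively. For $i=1$ use the subgroup $T$ of $H$, and let $\Lambda$ be the resulting set of characters. The numbers of composition factors are $t_p(H)$, $O(n^2)$ and $O(n^2)$. So the three applications use $2t_p(H)+O(n^2)$ twists. Composing with $\theta_i$, we may regard the resulting equations as equations of $U_i$ that involve only variables of type $i$.

\medskip\noindent\emph{Step 2: lifting them to $P$.}
Consider $Q^2$ with the weighting $d_2$. The group $\gr U_2/\gr U_1$ is the part of $\gr U_2$ in degrees less than $n$. So for each $\mu\in\Lambda$ there are linear forms of type $2$, each involving one twist, that satisfy the hypothesis of Lemma~\ref{l:lift} for $(Z,X,\Gamma,e)=(U_1,U_2,T,\varepsilon_\mu)$. By Lemma~\ref{l:torus}(iii) we need $O(n^2)$ forms in all. In the same way, using $Q^3$ and $d_3$, there are $O(n^2)$ such forms of type $3$ for $(Z,X,\Gamma,e)=(U_2,U_3,1,1)$.

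Let $\Sigma$ consist of the identity, the twists in these forms, and the twists from Step~1. Then $|\Sigma|\le2t_p(H)+O(n^2)$.

Let $f$ be an equation of $U_i$ from Step~1, of $d_i$-degree at most $w$. If $i=1$ then $f$ is a $T$-eigenvector as a polynomial on $Q^2$ also, because $T$ is block diagonal. Apply Lemma~\ref{l:lift} $3-i$ times, using \eqref{e:wt}. We obtain an equation $\tilde f\in R_\Sigma$ of $P$ such that
\begin{itemize}
\item[(a)] the $d_3$-degree of $\tilde f$ is at most $(4n)^{3-i}w$, which is less than $2(3n)^{3-i}w$;
\item[(b)] the linear parts of $\tilde f$ and $f$ differ only in variables of type greater than $i$.
\end{itemize}

\medskip\noindent\emph{Step 3: these equations define $P$.}
Let $\widetilde P$ be the smallest $(\Sigma,16n^3)$-closed set containing $P$. It lies in $Q^3$ and is a union of cosets $Px$. Suppose that one of these cosets is not $P$. Choose its representative $x$ to lie in $Q^i$ with $i$ minimal, and subject to this so that $\theta_i(x)\in Q^i_w$ with $w$ maximal, for the level weighting. Then $i\geq1$ and $w<n$, and the image of $\theta_i(x)$ is not in $\gr_w\theta_i(U_i)$. Step~1 provides an equation $f$ of $U_i$, of degree at most $w$, with $f(x)\ne0$.

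A variable that is non-zero at $x$ has type at most $i$ and $d_i$-degree at least $w$. So it has $d_3$-degree at least $(3n)^{3-i}w$. By (a), every non-linear monomial of $\tilde f$ vanishes at $x$, and the same is true of $f$. By (b), therefore, $\tilde f(x)=f(x)\ne0$. But $\tilde f$ is an equation of $P$ of ordinary degree at most $16n^3$, and $x\in\widetilde P$. This contradiction shows that $\widetilde P=P$, and Theorem~\ref{t:eq} is proved.\qed

\section{Proof of Theorem~\ref{t:lin}}\label{s:lin}

Consider the chain \eqref{e:chain}, and put $g_0=1$. By \emph{step $j$} we mean the inclusion $K_{j-1}>K_j$.

For a prime $\ell$, choose Sylow $\ell$-subgroups $S_j$ of $K_j$ with $S_m\le\dots\le S_0=S$. Each $S_j$ lies in a Sylow $\ell$-subgroup $S^{h_j}$ of $H^{g_j}$, where $h_j\in\GammaL_n(k)$. As $S_{j-1}\cap S^{h_j}$ is an $\ell$-subgroup of $K_j$ containing $S_j$, we have
\begin{equation}\label{e:syl}
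S_j=S_{j-1}\cap S^{h_j}.
\end{equation}
The index of step $j$ is divisible by $\ell$ exactly when $S_j\ne S_{j-1}$.

\subsection{Steps of index divisible by $p$}
Take $\ell=p$. By Theorem~\ref{t:eq} and \eqref{e:syl}, all the $S_j$ are $(\Sigma,16n^3)$-closed for one set $\Sigma$ of size $2t+O(n^2)$. Part (i) now follows from Lemma~\ref{l:bezout}.

\subsection{Steps of index divisible by a given prime $\ell\neq p$}
Let $\cD$ be the algebra of diagonal matrices and $\bD$ its group of units. The symmetric group acts on $\cD$ by permuting entries. We use two simple facts.
\begin{itemize}
\item[(D1)] Every finite subgroup of $\bD$ is $\Phi$-invariant, since $\Phi$ acts on it by power maps.
\item[(D2)] For $u\in\GL_n(k)$ there is a permutation $w$ such that $uxu^{-1}=x^w$ whenever $x$ and $uxu^{-1}$ are both diagonal. Such a $w$ is given by any non-zero term in the expansion of $\det u$.
\end{itemize}

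\begin{lem}\label{l:lattice}
Let $\Theta\le\bD\times\bD$, and let $(v_j,w_j)$ be a sequence of pairs of permutations. Call $j$ \emph{new} if there is $x\in\bD$ such that $(x^{v_i},x^{w_i})$ lies in $\Theta$ for all $i<j$ but not for $i=j$. Then at most $2n^2+n^2\log_2(2n)$ indices are new.
\end{lem}

\begin{proof}
The homomorphism $x\mapsto(x^{v_j},x^{w_j})$ is given by an integer matrix $N_j\in\mathbb Z^{2n^2}$ of Euclidean length $\sqrt{2n}$. The matrices that send a given $x$ into $\Theta$ form an additive group. So if $j$ is new, then $N_j$ is not in the lattice generated by the earlier $N_i$.

The rank of this lattice increases at most $2n^2$ times, and each such increase multiplies the covolume (in the real span) by at most $\sqrt{2n}$. Any other enlargement at least halves the covolume. The covolume of a lattice of integer vectors is at least $1$, so there are at most $2n^2\log_2\sqrt{2n}$ of these.
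\end{proof}

\begin{lem}\label{l:oneprime}
For each prime $\ell\ne p$, the number of steps of index divisible by $\ell$ is $O(n^2\log n)$.
\end{lem}

\begin{proof}
We may assume that $S$ is monomial. Put $A=S\cap\bD$. Then $|S:A|$ is a power of $\ell$ dividing $n!$, so it is at most $\ell^n$. Write $h_j=\sigma_ju_j$ with $\sigma_j\in\Phi$ and $u_j\in\GL_n(k)$, where $h_0=1$. By (D1) the monomial group $S^{\sigma_j}$ also has diagonal subgroup $A$. Put
\[
\cD_j=\bigcap_{i\le j}\cD^{u_i},\qquad A_j=S_j\cap\cD_j=\bigcap_{i\le j}A^{u_i},\qquad \iota_j=|S_j:A_j|.
\]
The algebra $\cD_j$ changes fewer than $n$ times. We always have $\iota_j\le\ell^n\iota_{j-1}$, and $\iota_j\le\iota_{j-1}$ if $\cD_j=\cD_{j-1}$. Since $\iota_0\le\ell^n$, the number $\iota_j$ decreases at most $n^2$ times.

At any other step with $S_j\ne S_{j-1}$ there is $x\in A_{j-1}\setminus A_j$, and $x\in\cD_j$. Let $w_i$ be the permutation attached to $u_i$ by (D2). Then $x^{w_i}\in A$ for $i<j$, while $x^{w_j}\notin A$. Now apply Lemma~\ref{l:lattice} with $\Theta=A\times A$ and $v_i=w_i$.
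\end{proof}

There are $O(n/\log n)$ primes $\ell\le cn$, so together they account for $O(n^3)$ steps. It remains to count the steps whose index is a $\Pi$-number.

\subsection{Steps whose index involves only large primes}
We treat all the primes in $\Pi$ together, using one group $\Theta$. Below, $\Span$ means the linear span in the algebra of $n\times n$ matrices.

\begin{lem}\label{l:theta}
There is a subgroup $\Theta\le\bD\times\bD$, depending only on $H$, with the following property. If $g\in\GL_n(k)$ and $B$ is a $\Pi$-subgroup of $\bD\cap H^g$, then there are permutations $v,w$ such that
\begin{itemize}
\item[(a)] $(x^v,x^w)\in\Theta$ for all $x\in B$;
\item[(b)] every $\Pi$-element $x\in\bD\cap\Span B$ with $(x^v,x^w)\in\Theta$ lies in $H^g$.
\end{itemize}
\end{lem}

\begin{proof}
Let $z\mapsto\ov z$ be the representation of the algebra $\Span H$ on the direct sum of the composition factors of $k^n$. Apply Lemma~\ref{l:struct} to $\ov H\cong H/O_p(H)$, obtaining $A$, $E$, $\bG$, $F$ and $\rho$. Let $\bT$ be an $F$-stable maximal torus of $\bG$, and choose the basis of this direct sum so that $A\rho(\bT)\le\bD$. Put
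\[
\Theta=\{(a\rho(s),\,a\rho(F(s))):\ a\in A,\ s\in\bT\}.
\]

Let $B_0=gBg^{-1}\le H$. By Maschke's theorem the map $z\mapsto\ov z$ agrees on $\Span B_0$ with conjugation by an invertible matrix. By Lemma~\ref{l:struct} we have $\ov{B_0}\le A\times E$, and the projection of $\ov{B_0}$ to $E$ lifts to an abelian $\Pi$-subgroup $B_1$ of $\bG^F$.

In a connected reductive group, the component group of the centralizer of a semisimple element is a section of the Weyl group. So on taking connected centralizers of the elements of $B_1$ in turn, we find that $B_1$ is central in an $F$-stable connected reductive subgroup of maximal rank. Hence $B_1$ lies in an $F$-stable maximal torus $y\bT y^{-1}$. Put $u=y^{-1}F(y)\in N_{\bG}(\bT)$. For $s\in\bT$,
\begin{equation}\label{e:lang}
ysy^{-1}\in\bG^F\iff F(s)=u^{-1}su.
\end{equation}

For $x\in\Span B$ define
\[
x'=\rho(y)^{-1}\,\ov{gxg^{-1}}\,\rho(y),\qquad x''=\rho(u)^{-1}x'\rho(u).
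\]
Both maps are conjugations that take $B$, and hence $\Span B$, into $\cD$. By (D2) they have the form $x'=x^v$ and $x''=x^w$. Assertion (a) follows from \eqref{e:lang}.

For (b), suppose that $x'=a\rho(s)$ and $x''=a\rho(F(s))$. As $A\times\bT$ is a torsion abelian group, we may replace $(a,s)$ by its $\Pi$-part. Then $F(s)^{-1}u^{-1}su$ is a $\Pi$-element of $\ker\rho$, so it is trivial. By \eqref{e:lang}, the element $z=gxg^{-1}$ satisfies $\ov z\in\ov H$. Moreover $\ov z$ centralizes $\ov{B_0}$. By coprime action there is a $p'$-element $h\in C_H(B_0)$ with $\ov h=\ov z$. Now $h$ commutes with $z\in\Span B_0$, so $h^{-1}z$ is both unipotent and of order prime to $p$. Hence $z=h\in H$.
\end{proof}

\begin{lem}\label{l:large}
The number of steps whose index is a $\Pi$-number is $O(n^2\log n)$.
\end{lem}

\begin{proof}
The algebra $\Span K_j$ changes at most $n^2$ times. Call a step \emph{toral} if its index is a $\Pi$-number and the span does not change. Let $Y_j$ be the preimage in $K_j$ of $O_\Pi(K_j/O_p(K_j))$.

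We first show that $K_{j-1}=K_jY_{j-1}$ at a toral step. The index is prime to $p$, so $O_p(K_{j-1})\le K_j$. Let $X'<X$ be the images of $K_j$ and $K_{j-1}$ in their action on the $K_{j-1}$-composition factors of $k^n$. As the spans agree, $X'$ is completely reducible, and so $O_p(X')=1$.

Let $L$ be a Lie component of $X$. Then $X'\cap L$ contains a Sylow $p$-subgroup of $L$, and it is subnormal in $X'$, so $O_p(X'\cap L)=1$. By Tits's lemma \cite[Theorem~2.6.7]{GLS}, a subgroup of $L$ containing a Sylow $p$-subgroup lies between $O^{p'}(L_1)$ and $L_1$ for some parabolic subgroup $L_1$. Hence $L\le X'$. Lemma~\ref{l:struct}(iii) now gives $X=X'O_\Pi(X)$, as required.

Since $Y_j$ normalizes $Y_i$ for $i\le j$, the product $Y=Y_0Y_1\cdots Y_m$ is a soluble group. By Hall's theorem there are Hall $\Pi$-subgroups $B_j$ of $Y\cap K_j$ with $B_m\le\dots\le B_0$, and then $B_j=B_0\cap K_j$. At a toral step we have $|Y\cap K_{j-1}:Y\cap K_j|=|K_{j-1}:K_j|$, so $B_j<B_{j-1}$.

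The group $B_0$ is abelian, and we may assume that it lies in $\bD$. By (D1), $B_0\cap H^{g\sigma}=B_0\cap H^g$ for $\sigma\in\Phi$. So in the equations $B_j=B_{j-1}\cap H^{g_j}$ we may take $g_j\in\GL_n(k)$. Let $(v_j,w_j)$ be given by Lemma~\ref{l:theta} for $B_j\le\bD\cap H^{g_j}$.

The algebra $\Span B_j$ changes at most $n$ times. At any other toral step choose $x\in B_{j-1}\setminus B_j$. Then $x\in\Span B_j$ and $x\notin H^{g_j}$. By Lemma~\ref{l:theta}, $(x^{v_i},x^{w_i})$ lies in $\Theta$ for $i<j$ but not for $i=j$. Lemma~\ref{l:lattice} finishes the proof.
\end{proof}

An index prime to $p$ is either a $\Pi$-number or divisible by a prime $\ell\le cn$ other than $p$. So Lemmas~\ref{l:oneprime} and~\ref{l:large} prove part (ii) of Theorem~\ref{t:lin}.\qed

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:max} and of the corollaries}\label{s:ded}

Let $S$ be a simple group of Lie type of rank $r$ in characteristic $p$. Apart from finitely many groups, which we may ignore, $S=\hat S/Z$ where $\hat S\le\GL_n(k)$, $n=O(r)$ and $Z$ is a central $p'$-subgroup. Here we use the natural module for classical groups and the adjoint module for exceptional groups. The inner, diagonal and field automorphisms of $S$ generate a subgroup $A_0$ of index at most $6$ in $\Aut S$, and they are induced by elements of $\GammaL_n(k)$ normalizing $\hat S$. A subgroup of $S$ and its preimage in $\hat S$ have the same value of $t_p$.

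\subsection{Simple groups}
After its first term, a stabilizer chain for a transitive action of $S$ lifts to a chain of the form \eqref{e:chain}. So Theorem~\ref{t:main} follows from Theorem~\ref{t:lin}. At most $\log_p|S|_p$ steps have index divisible by $p$, so Theorem~\ref{t:lin}(ii) gives the upper bound in Theorem~\ref{t:max}.

Example~\ref{e:max} below gives the lower bound $fN$ for untwisted groups with $p^f\ge(r+4)^2$. For smaller fields $fN=O(r^3)$ and there is nothing to prove.\qed

\subsection{Almost simple groups: proof of Corollary~\ref{c:as}}
At each step of a stabilizer chain for $G$, either the image in $G/S$ or the intersection with $S$ decreases. The first happens at most $\pi(f)+O(\log(r+1))$ times, by the formula for $|\mathrm{Out}(S)|$.

For the second, note that the groups $S_\alpha$ $(\alpha\in\Omega)$ are conjugate under $\Aut S$, and so fall into at most six classes under $A_0$. Sort the steps of the second kind according to the class of the point stabilizer used. The stabilizers used in one class have strictly decreasing partial intersections, and Theorem~\ref{t:lin} bounds their number. This proves the first assertion.

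If $G$ is primitive and $O_p(S_\omega)\ne1$, then $S_\omega$ is parabolic by the Borel--Tits theorem \cite[\S3.1]{GLS}. In that case $t=O(r^2)$. For large fields this follows from the description of the root subgroups in the proof of Lemma~\ref{l:torus}, and for bounded fields from $t\le\log_p|S|_p$.\qed

\subsection{Characteristic zero: proof of Corollary~\ref{c:zero}}
We may replace $H$ by its Zariski closure in $\GL_n(\mathbb C)$, which meets $G$ in $H$, and take $G=\GL_n(\mathbb C)$. Consider a strictly decreasing chain $K_0=H$, $K_j=K_{j-1}\cap H^{g_j}$ $(1\le j\le m)$. Choose $x_j\in K_{j-1}\setminus K_j$, and a polynomial $f_j$ vanishing on $H$ with $c_j=f_j(g_jx_jg_j^{-1})\ne0$.

Let $\mathcal O\subset\mathbb C$ be the ring generated by the entries of all $x_j^{\pm1}$ and $g_j^{\pm1}$, the coefficients of the $f_j$, and the $c_j^{-1}$. There is a homomorphism $\mathcal O\to\bF_p$ for some prime $p$: specialize to a number field, and reduce modulo a large prime that splits completely.

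Let $H'\le\GL_n(p)$ be the image of $H\cap\GL_n(\mathcal O)$. The reduction of $f_j$ vanishes on $H'$. So the images of the $x_j$ show that $H'$ and its conjugates by the images of the $g_j$ give a chain \eqref{e:chain} with $m$ steps. Since $\log_p|H'|_p<n^2$, Theorem~\ref{t:lin}(ii) gives $m=O(n^3)$.\qed

\section{Examples}\label{s:ex}

\begin{example}\label{e:t}
We show that the term $r^2t$ in Theorem~\ref{t:main} is needed. Let $a,t\ge2$ and $q=p^f$ with $f\ge2t$. Let $G=\PSL_{2a+1}(q)$, which has rank $r=2a$. Let $\xi$ generate $\bF_q$ over $\bF_p$, and put $W=\langle1,\xi,\dots,\xi^{t-1}\rangle_{\bF_p}$. Let $H$ be the image in $G$ of the group of matrices
\[
\begin{pmatrix}A&X&0\\0&B&0\\0&0&1\end{pmatrix},\qquad A,B\in\SL_a(p),\quad X\in M_a(W).
\]
Then $O_p(H)\cong M_a(W)$ is a sum of $t$ irreducible modules, so $t_p(H)=t$.

Let $N$ be the subgroup of $G$ with $A=B=1$ and $X\in M_a(\bF_q)$. For any integers $u_i,v_j$, some diagonal conjugate of $H$ meets $N$ in the group defined by $X_{ij}\in\xi^{u_i+v_j}W$. We intersect $H$ with such conjugates and follow the intersection with $N$.

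First take all $u_i=1$ and all $v_j=0$, so that every entry is confined to $\langle\xi,\dots,\xi^{t-1}\rangle$. Now suppose that every entry is confined to $\langle\xi^s,\dots,\xi^{t-1}\rangle$, where $1\le s\le t-1$. For each pair $(i_0,j_0)$ in turn take $u_i=s-1+\delta_{ii_0}$ and $v_j=\delta_{jj_0}$. This removes $\xi^s$ from the $(i_0,j_0)$ entry and changes no other entry. After $a^2$ such steps we pass from $s$ to $s+1$. Hence
\[
\Irred(G,G/H)\ge(t-1)a^2=(t-1)r^2/4.
\]
\end{example}

\begin{example}\label{e:max}
We show that the main term in Theorem~\ref{t:max} is attained. Let $G$ be untwisted of rank $r$ over $\bF_q$, where $q=p^f\ge(r+4)^2$. Let $U$ be the Sylow $p$-subgroup generated by the positive root subgroups. For a simple root $\alpha$ let $c_\alpha:U\to\bF_q$ be the homomorphism giving the coefficient of $\alpha$. Let $H$ be the kernel of $\sum_\alpha\mathrm{Tr}_{\bF_q/\bF_p}(c_\alpha)$, a subgroup of index $p$ in $U$.

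Let $e\le r+3$ be the determinant of the Cartan matrix. For each simple root $\alpha$ and each $\lambda\in\bF_q^\times$, some element of the Cartan subgroup of $G$ multiplies $c_\alpha$ by $\lambda^e$ and fixes the other simple root coefficients. On the intersection of $H$ with the corresponding conjugate we have $\mathrm{Tr}((\lambda^e-1)c_\alpha)=0$. There are more than $\sqrt q$ non-zero $e$th powers, so they span $\bF_q$ over $\bF_p$. The elements $\lambda^e-1$ span a non-zero ideal, so they too span $\bF_q$. Thus the intersection of the conjugates of $H$ contained in $U$ lies in $\ker c_\alpha=U\cap U^{s_\alpha}$, for every simple root $\alpha$.

Take a gallery $U=U_0,U_1,\dots,U_N$ from $U$ to the opposite Sylow subgroup. Starting from $H$, intersect one at a time with the conjugates of $H$ contained in $U_0$, then with those contained in $U_1$, and so on. By the time the conjugates in $U_j$ are reached, the current intersection lies in $U_j$. So every step has index $1$ or $p$. The process ends inside $U_0\cap U_N=1$. Omitting the steps of index $1$ leaves an irredundant base for $G$ on $G/H$ of size $1+\log_p|H|=fN$.
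\end{example}

\end{document}
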